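# The exponential growth rate of reduced bandwidth and twin-width in minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Kwon and Wood proved that $r$-th powers of $K_t$-minor-free graphs have bounded reduced bandwidth. We determine how the optimal bound grows. The maximum reduced bandwidth of a $K_t$-minor-free graph is $2^{t+O(\log t)}$. For $r$-th powers it is $\lfloor(2r+5)/3\rfloor^{t+o(t)}$ for every fixed $r$, and $(r+1)^{\Theta(t)}$ uniformly in $r$ and $t$. The same results hold for twin-width.

## 1. Introduction

A *reduction sequence* of a graph $G$ is a sequence of partitions of $V(G)$ that starts with singletons, merges two parts at each step, and ends with one part. The *red graph* of a partition has the parts as vertices, two parts being adjacent if they are neither complete nor anticomplete to each other.

The *twin-width* $\operatorname{tww}(G)$ is the least $d$ such that, in some reduction sequence, every red graph has maximum degree at most $d$. The *reduced bandwidth* $\operatorname{bw}^{\downarrow}(G)$ is defined with bandwidth in place of maximum degree. In the power $G^r$, two distinct vertices are adjacent if their distance in $G$ is at most $r$. Put
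$$\mathsf B(t,r)=\sup_G \operatorname{bw}^{\downarrow}(G^r),\qquad \mathsf T(t,r)=\sup_G \operatorname{tww}(G^r),$$
where $G$ ranges over the $K_t$-minor-free graphs. Maximum degree is at most twice the bandwidth, so $\mathsf T(t,r)\le 2\mathsf B(t,r)$.

### Previous results

Bonnet, Kim, Thomassé and Watrigant [4] bounded $\mathsf T(t,1)$ by a triple exponential in $t$. The main theorem of Bonnet, Kwon and Wood [5] says that $\mathsf B(t,r)$ is finite. Combined with the later polynomial structure theorem of Gorsky, Seweryn and Wiederrecht [9], their proof gives
$$\mathsf B(t,r)\le (r+1)^{r\,t^{O(1)}}.$$
Bonnet, Chang, Duron, Geniet and Kwon [2] extended the finiteness statement from powers to first-order transductions. In the other direction, a construction of Bonnet and Déprés [3] gives $\mathsf T(t,1)=\Omega(2^t)$.

The method of [5] merges vertices that have the same distances to a separator, so it benefits from any bound on the number of such distance profiles. Proposition 7 below makes this precise. The best known counts then yield:

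- $3^{2t/3+o(t)}$ for $r=1$, using [5, 7];
- $(rt)^{O(t)}$ in general, using [1, 11].

The first count is tight [5], so the base $3^{2/3}>2$ cannot be lowered by counting more carefully. The second bound is superexponential in $t$.

### New results

Let
$$b_r=\left\lfloor\frac{2r+5}{3}\right\rfloor=1+\left\lfloor\frac{2(r+1)}3\right\rfloor .$$
This sequence begins $2,3,3,4,5,5,\dots$. All implied constants in this paper are absolute.

**Theorem 1.** *For all $t\ge5$ and $r\ge1$:*

*(a) $\mathsf T(t,r)\ge b_r^{\,t-3}-1$.*

*(b) $\mathsf B(t,1)\le 2^t\,t^{O(1)}$.*

*(c) $\mathsf B(t,r)\le b_r^{\,t+O(t^{7/8}\log t)}$ if $2\le r\le t^{1/4}$.*

*(d) $\mathsf B(t,r)\le (r+1)^{O(t)}$.*

*Hence $\mathsf B(t,r)$ and $\mathsf T(t,r)$ are both $b_r^{\,t+o(t)}$ for every fixed $r$, and both $(r+1)^{\Theta(t)}$ uniformly.*

For $r=1$, part (a) is the Bonnet–Déprés bound up to a constant factor. To our knowledge the rest of the theorem is new, even for twin-width.

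The main tool for (b) is a covering lemma proved by depth-first search (Lemma 5). It lets us assemble the graph in an order that avoids cuts with too many distinct neighbourhoods. The main tool for (c) and (d) is a profile count with the optimal base (Lemma 9).

**Conventions.** In Sections 2–7, $G$ is a $K_t$-minor-free graph with vertex set $V$, and distances are measured in $G$. We identify vertex sets with the subgraphs they induce. For $D\subseteq V$, $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$.

A *layering* of $D$ is a map $\lambda:D\to\mathbb Z$ with $|\lambda(u)-\lambda(v)|\le1$ for every edge $uv$ of $G[D]$. Its fibres are the *layers*. Restrictions of $\lambda$ are also written $\lambda$.

## 2. Constructible sets

This section abstracts the layer-by-layer merging of [5]. Fix $r$ and put $d_r(u,v)=\min\{\operatorname{dist}(u,v),r+1\}$. The *profile* of $v$ on $X$ is $(d_r(v,x))_{x\in X}$. Let $\pi_r(X)$ be the number of distinct profiles on $X$ of vertices of $G$.

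The *$D$-type* of $v\in D$ is its profile on $V\setminus D$. For $r=1$ this is just its neighbourhood outside $D$. The *width* of $(D,\lambda)$ is the maximum number of $D$-types in a layer.

Recursively, $(D,\lambda)$ is *$q$-constructible* if it has width at most $q$ and one of the following holds.

- **(C1)** $|D|\le1$.
- **(C2)** $D$ is the disjoint union of $D_1$ and $D_2$, and both pairs $(D_i,\lambda)$ are $q$-constructible.
- **(C3)** $\lambda$ is constant, and $(D,\mu)$ is $q$-constructible for some layering $\mu$.

**Lemma 2.** *If $(K,0)$ is $q$-constructible for every component $K$ of $G$, then $\operatorname{bw}^{\downarrow}(G^r)\le2(r+1)q$.*

*Proof.* Let $\mathcal P(D,\lambda)$ be the partition of $D$ by layer and $D$-type. Call a partition of $D$ *narrow* if its red graph in $G^r[D]$ has bandwidth at most $2(r+1)q$.

We first show:

$(*)$ Every refinement of $\mathcal P(D,\lambda)$ with at most $2q$ parts per layer is narrow.

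Suppose $u,v\in D$ and $|\lambda(u)-\lambda(v)|>r$. Every $u$–$v$ path of length at most $r$ leaves $D$. So $uv\in E(G^r)$ if and only if $d_r(u,w)+d_r(v,w)\le r$ for some $w\notin D$. This depends only on the types of $u$ and $v$. Red edges therefore join parts whose layers differ by at most $r$, and ordering the parts by layer proves $(*)$.

We now prove, by induction on the derivation, that if $(D,\lambda)$ is $q$-constructible, then the singletons of $D$ can be merged into $\mathcal P(D,\lambda)$ through narrow partitions. Case (C1) is trivial.

For (C2), run the sequence for $D_1$ and then the sequence for $D_2$. If $u,u'$ share a part in $D_1$ and $v,v'$ share a part in $D_2$, then
$$d_r(u,v)=d_r(u',v)=d_r(u',v').$$
So no red edge joins $D_1$ to $D_2$, and all these partitions are narrow. The last one refines $\mathcal P(D,\lambda)$ and has at most $2q$ parts per layer. By $(*)$ we can finish in any order.

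For (C3), there are at most $q$ types in all of $D$. Consider the layerings $\mu_j=\min\{\mu,j\}$. The partition $\mathcal P(D,\mu_{j+1})$ refines $\mathcal P(D,\mu_j)$ and has at most $2q$ parts in each layer of $\mu_j$. After reaching $\mathcal P(D,\mu)$, use $(*)$ to decrease $j$ from $\max\mu$ to $\min\mu$.

A union of components of $G$ has only one type. Hence $(V,0)$ is $q$-constructible by (C2), and $\mathcal P(V,0)=\{V\}$. ∎

## 3. Structural input

A graph $H$ is *$h$-almost-embeddable* if there is a set $A$ of at most $h$ vertices such that $H-A=G_0\cup G_1\cup\dots\cup G_s$, where $s\le h$ and:

- $G_0$ is embedded in a surface of Euler genus at most $h$, and the *vortices* $G_1,\dots,G_s$ are pairwise disjoint;
- the surface contains $s$ disjoint closed discs, the $i$-th of which meets $G_0$ exactly in $V(G_0)\cap V(G_i)$, and these *boundary vertices* lie on its boundary;
- each vortex has a path-decomposition $(P_w)$ of width at most $h$, indexed by its boundary vertices in their order around the disc, with $w\in P_w$.

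The *adhesion sets* of a tree-decomposition are the intersections of adjacent bags. The *torso* of a bag is obtained by making its adhesion sets into cliques. We use three known results.

- **(F1)** [12, 14] Every $K_t$-minor-free graph has average degree $O(t\sqrt{\log t})$.
- **(F2)** [9] $G$ has a tree-decomposition $(T,\beta)$ whose torsos are $h$-almost-embeddable, where $h=t^{O(1)}$.
- **(F3)** [6] Every graph of Euler genus at most $h$ has a layering and a tree-decomposition in which each bag has at most $2h+3$ vertices per layer.

Fix $(T,\beta)$ as in (F2). For a node $x$, let $H_x$ be its torso and $A_x$ the corresponding set $A$. A *flap* at $x$ is a component of $G-\beta(x)$. The neighbourhood of a flap lies in an adhesion set at $x$, so it is a clique of $H_x$.

**Lemma 3.** *There is $k=t^{O(1)}$ such that, for each node $x$, there are a set $U_x\subseteq\beta(x)\setminus A_x$, a layering $\lambda_x$ of $V\setminus A_x$, and a tree-decomposition of $H_x-A_x$ (whose bags we call inner bags) with the following properties.*

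*(S1) $A_x$ and all adhesion sets at $x$ have size at most $k$, and $\lambda_x$ is constant on each flap.*

*(S2) Each inner bag has at most $k$ vertices per layer and at most $k$ vertices outside $U_x$.*

*(S3) For every $B\subseteq U_x$, the vertices of $V\setminus A_x$ have at most $k(|B|+1)^4$ distinct neighbourhoods in $B$.*

*Proof.* Write $H_x-A_x=G_0\cup\dots\cup G_s$. In each disc, draw a path through the boundary vertices in order, and a new vertex adjacent to all of them. Apply (F3) to this extension of $G_0$, and let $\mu$ be the layering. Because of the new vertices, the values of $\mu$ on boundary vertices lie in a nonempty set $I$ of at most $3h$ integers.

Delete the new vertices. For each boundary vertex $w$, add $P_w$ to every bag that originally contained $w$. This gives a tree-decomposition of $H_x-A_x$, because for each vortex vertex $u$, the vertices $w$ with $u\in P_w$ form a subpath of an added path. Each bag contains $O(h^3)$ vortex vertices.

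Put $\lambda_x(v)=\min_{i\in I}|\mu(v)-i|$ on $G_0$, and $\lambda_x=0$ on the vortices. This is a layering of $H_x-A_x$, and each bag has $O(h^3)$ vertices per layer. A clique of $H_x-A_x$ lies in one bag and in two consecutive layers, so adhesion sets have size $O(h^3)$. Place each flap $F$ in the layer of some vertex of $N(F)\setminus A_x$, or in layer $0$ if there is none. This extends $\lambda_x$ to a layering of $V\setminus A_x$.

Take a maximal family of disjoint $K_5$ subgraphs of $G_0$. It has at most $h$ members, since Euler genus is additive over components [13]. Let $U_x$ consist of the vertices of $G_0$ in no vortex and in no member of this family. Then (S1) and (S2) hold for a suitable $k=O(h^3)$.

Every edge of $H_x-A_x$ incident with $U_x$ belongs to $G_0$. In particular $H_x[U_x]$ has no $K_5$ subgraph, so a flap has at most four neighbours in $U_x$. By Euler's formula, $G_0$ has no $K_{3,2h+3}$ subgraph. Hence at most $(2h+2)|B|^3$ vertices outside $A_x$ have more than four neighbours in $B$. The other vertices have at most $(|B|+1)^4$ neighbourhoods in $B$. This gives (S3). ∎

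Fix such an integer $k$. By (F1) we may also assume that every $n$-vertex minor of $G$ has at most $kn$ edges.

## 4. A covering lemma

Let $S\subseteq V$. A set $F\subseteq V\setminus S$ is *$S$-heavy* if $|N(F)\cap S|\ge t-1$, and *$S$-light* otherwise. The vertices of an $S$-light set have at most $2^{t-2}$ distinct neighbourhoods in $S$.

The next lemma is a standard contraction argument; compare [5, 8].

**Lemma 4.** *Every family of pairwise disjoint connected $S$-heavy sets has at most $k|S|$ members.*

*Proof.* We build a minor of $G$ on vertex set $S$ by contracting the sets, one at a time, into vertices of $S$. The neighbours in $S$ of the next set cannot be pairwise adjacent in the current minor, since $G$ would then have a $K_t$ minor. Choose two nonadjacent ones and contract the set into one of them. Every step creates a new edge, and the minor has at most $k|S|$ edges. ∎

**Lemma 5.** *Let $K$ be a connected set disjoint from $S$. There is $Z\subseteq K$ such that:*

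*(i) $|Z|\le k|S|$, and $|Z\cap F|\le(k+1)|N(F)|$ for every $F\subseteq K$;*

*(ii) the union of the $S$-heavy components of $K-Z$ is covered by at most $6k|S|$ sets that are $S$-light (and not necessarily connected).*

*Proof.* Put $n=k|S|$. Heavy and light refer to $S$. If $K$ is light, take $Z=\emptyset$.

Otherwise take a depth-first search tree of $K$, so that every edge of $G[K]$ joins a vertex to one of its ancestors. Let $Q$ be the set of vertices whose descendant set, including the vertex itself, is heavy. Then $Q$ spans a subtree containing the root. The descendant sets of its leaves are disjoint, connected and heavy. By Lemma 4 it has at most $n$ leaves, so $Q$ can be partitioned into at most $n$ paths.

Each component of $K-Q$ is the descendant set of a vertex outside $Q$, and is therefore light. Call these components *twigs*.

For each $z\in Q$ in turn, form a set $R_z$ as follows. Start with $R_z=\{z\}$. While $R_z$ is light and some unused twig is adjacent to $z$, add such a twig to $R_z$. The sets $R_z$ are disjoint and connected. Let
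$$Z=\{z\in Q: R_z\text{ is heavy}\}.$$

Lemma 4 gives $|Z|\le n$. Let $F\subseteq K$. Among the sets $R_z$ with $z\in Z\cap F$, at most $|N(F)|$ meet $N(F)$. The others lie inside $F$, so their neighbours in $S$ belong to $N(F)$. They are thus $N(F)$-heavy, and there are at most $k|N(F)|$ of them. This proves (i).

A twig that was never used has all its neighbours in $K$ inside $Z$, so it is a light component of $K-Z$. For (ii) it therefore suffices to cover $\bigl(\bigcup_{z\in Q}R_z\bigr)\setminus Z$.

For $z\in Z$, the set $R_z\setminus\{z\}$ is empty or is the union of two light sets: the last twig added, and the rest. This uses at most $2n$ light sets.

The set $Q\setminus Z$ is a disjoint union of at most $2n$ paths, and $R_z$ is light for each of their vertices $z$. Walk along each path, collecting the sets $R_z$ into a group, and start a new group whenever the current one becomes heavy. The heavy groups are disjoint and connected, so there are at most $n$ of them. Each is the union of two light sets. Each path also leaves at most one light group. This uses at most $4n$ further light sets. ∎

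## 5. Splitting the graph recursively

Put $m=(k+1)^2$ and $M=7k((k+1)m+1)$. A *state* is a pair $(K,\lambda)$, with $K$ nonempty and connected, of one of two kinds.

- In a *small state*, $|N(K)|\le m$ and $\lambda$ is constant. We put $S=N(K)$.
- In an *$x$-state*, where $x$ is a node of $T$, we have $K\cap A_x=\emptyset$ and $\lambda=\lambda_x$, and $N(K)\setminus A_x$ is covered by at most $M$ inner bags at $x$. We put $S=N(K)\setminus U_x$.

If a pair qualifies in several ways, fix one. For each state, also fix a set $Z$ given by Lemma 5 for $K$ and $S$. Every component of $G$, with layering $0$, is regarded as a small state.

**Lemma 6.** *There is $p=t^{O(1)}$ such that every state $(K,\lambda)$ satisfies $|S|,|Z|\le p$ and has a nonempty set $W$, with $Z\subseteq W\subseteq K$, such that:*

*(i) for each layer $L$ of $K$, at most $p$ vertices of $N(K)\cup W$ lie in $L\cup N(L)$;*

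*(ii) for each component $K'$ of $K-W$, either $(K',\lambda)$ is a state, or else $\lambda$ is constant, $|N(K')|\le p$, and $(K',\mu)$ is a state for some $\mu$.*

*Proof.* By (S1) and (S2), $|S|\le k(M+1)$. Thus $|S|$ and $|Z|$ are $t^{O(1)}$. Fix any $v\in K$.

We use a standard fact about trees. For a nonempty set $J$ of nodes, let $\bar J$ consist of $J$ and the nodes of degree at least three in the minimal subtree containing $J$. Then $|\bar J|\le2|J|$, and at most $2|\bar J|$ edges of that subtree are incident with $\bar J$. Moreover, each component left by deleting $\bar J$ from the whole tree has at most two neighbours in $\bar J$.

**Small states.** Let $X=N(K)\cup Z\cup\{v\}$, so $|X|\le(k+1)m+1$. For each vertex of $X$, choose a node of $T$ whose bag contains it, and let $J$ be the set of chosen nodes. Let $E$ be the set of edges incident with $\bar J$ in the minimal subtree containing $J$.

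Let $Y$ be the union of $X$, the sets $A_x$ for $x\in\bar J$, and the adhesion sets of the edges in $E$. Then $|Y|\le7k|X|\le M$, and every vertex of $Y$ lies in a bag indexed by $\bar J$. Put $W=Y\cap K$. Since $N(K)\cup W\subseteq Y$, (i) holds whenever $p\ge M$.

A component $K'$ of $K-W$ avoids $Y$ and has $N(K')\subseteq Y$. All bags meeting $K'$ therefore belong to one component $T'$ of $T-E$. Each vertex of $N(K')$ lies both in a bag of $T'$ and in a bag indexed by $\bar J$.

- If $T'$ contains a node $x\in\bar J$, then every path from $T'$ to $\bar J$ contains $x$. Hence $N(K')\subseteq\beta(x)$. Also $K'\cap A_x=\emptyset$ and $|N(K')|\le M$, so $(K',\lambda_x)$ is an $x$-state.
- Otherwise $T'$ is a component of $T-\bar J$. Then $N(K')$ lies in at most two adhesion sets, so $|N(K')|\le2k\le m$ and $(K',\lambda)$ is a small state.

This proves (ii) for small states.

**$x$-states.** Extend the inner tree-decomposition at $x$ to a tree-decomposition of $G-A_x$. To do so, for each flap $F$ attach a leaf with bag $F\cup(N(F)\setminus A_x)$ to an inner bag containing the clique $N(F)\setminus A_x$.

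Let $X=Z\cup\{v\}$. Choose a set $J$ of at most $M+|X|$ inner nodes whose bags cover $N(K)\setminus A_x$, the set $X\cap\beta(x)$, and $N(F)\setminus A_x$ for every flap $F$ meeting $X$. We may take $J$ nonempty, and all nodes of $\bar J$ are inner. Let $Y$ be the union of the bags indexed by $\bar J$, and put $W=(Y\cap K)\cup X$.

We have $N(K)\cup W\subseteq A_x\cup X\cup Y$. For a layer $L$, the set $(L\cup N(L))\setminus A_x$ lies in three layers of $\lambda_x$. By (S2), the count in (i) is at most $k+|X|+3k|\bar J|=t^{O(1)}$.

Let $K'$ be a component of $K-W$. It avoids $A_x\cup X\cup Y$, and this set contains $N(K')$.

Suppose that $K'$ meets a flap $F$ that meets $X$. Since $N(F)\subseteq A_x\cup Y$, we have $K'\subseteq F$. Since $N(K)\subseteq\beta(x)$, we have $F\subseteq K$. Now $N(K')\subseteq N(F)\cup(X\cap F)$, so Lemma 5(i) gives
$$|N(K')|\le k+(k+1)k+1=m.$$
As $\lambda_x$ is constant on $F$, the pair $(K',\lambda)$ is a small state.

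Otherwise $K'$ avoids $F\cup N(F)$ for every flap $F$ meeting $X$, so $N(K')\subseteq A_x\cup Y$. The bags meeting $K'$ lie in one component of the extended tree minus $\bar J$. Thus $N(K')\setminus A_x$ is covered by the at most two bags of $\bar J$ adjacent to that component, and $(K',\lambda)$ is an $x$-state. ∎

## 6. Proof of Theorem 1(b)

In this section $r=1$. A state may have too many types, so we divide it further.

The *core* of a state $(K,\lambda)$ is the union of $Z$ and all $(S\cup Z)$-heavy components of $K-Z$. The *pieces* of the state are its core, which may be empty, and the remaining components of $K-Z$. The pieces partition $K$, and every edge between different pieces has an end in $Z$. Put
$$q_0=p+8k^2p(p+1)^4\,2^{t-2},\qquad q=q_0+2p.$$

**Claim 1.** *For every piece $D$ of a state $(K,\lambda)$, the pair $(D,\lambda)$ has width at most $q_0$. If $|N(K)|\le p$, there are at most $q_0$ types in all of $D$.*

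*Proof.* By Lemma 6(i), it suffices to bound the number of $D$-types in a set $L\subseteq D$ with at most $p$ neighbours in $N(K)$. The vertices of $L$ have at most $k(p+1)^4$ neighbourhoods in $N(K)\setminus S$. This follows from (S3) for an $x$-state and is trivial for a small state.

If $D$ is not the core, it has at most $t-2$ neighbours in $S\cup Z$, and its other neighbours lie in $N(K)\setminus S$. So $L$ has at most $k(p+1)^4\,2^{t-2}$ types.

Now let $D$ be the core. By Lemma 4, $D\setminus Z$ consists of at most $2kp$ components of $K-Z$. By Lemma 5(ii), the $S$-heavy ones are covered by at most $6kp$ sets that are $S$-light. So $D\setminus Z$ is covered by at most $8kp$ such sets, and its vertices have at most $8kp\,2^{t-2}$ neighbourhoods in $S$. They have no neighbours in $K\setminus D$. The vertices of $Z$ add at most $p$ types, for a total of at most $q_0$. ∎

**Claim 2.** *For every piece $D$ of a state $(K,\lambda)$, the pair $(D,\lambda)$ is $q$-constructible.*

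*Proof.* We use induction on $|K|$. Take $W$ from Lemma 6. Since $Z\subseteq W$, the piece $D$ is the disjoint union of $W\cap D$ and some components $K_1,\dots,K_s$ of $K-W$.

By Lemma 6(ii), each $K_i$ carries a state; let $Z_i$ be its set $Z$. By induction, the pieces of this state are $q$-constructible with its layering. If that layering is not $\lambda$, then $\lambda$ is constant and $|N(K_i)|\le p$, so Claim 1 and (C3) apply. In either case, all pieces of $K_i$ are $q$-constructible with layering $\lambda$.

Assemble $D$ in the following order. First add the vertices of $W\cap D$ one at a time. Then, for $i=1,\dots,s$, add the pieces of $K_i$ one at a time, starting with the core. By (C2), it suffices to show that every intermediate set $D'$ has width at most $q$.

While $D'\subseteq W$, each layer of $D'$ has at most $p$ vertices. Suppose instead that the last piece added belongs to $K_i$. A vertex of $D'$ with a neighbour in $D\setminus D'$ must then lie in $W\cup Z_i$, and each layer has at most $2p$ such vertices. For every other vertex, the $D'$-type is determined by the $D$-type. By Claim 1, the width is at most $q_0+2p=q$. ∎

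If $K$ is a component of $G$, then $S=Z=\emptyset$, so $K$ itself is a piece. Claim 2 and Lemma 2 give
$$\operatorname{bw}^{\downarrow}(G)\le4q=2^t\,t^{O(1)}.$$
This proves Theorem 1(b). ∎

## 7. Upper bounds for powers

We begin with a quantitative form of the reduction in [5].

**Proposition 7.** *For every $r\ge1$,*
$$\operatorname{bw}^{\downarrow}(G^r)\le2(r+1)\max\{\pi_r(X):|X|\le2rp\}.$$

*Proof.* Let $q$ be the maximum. By Lemma 2, it suffices to show that every state $(K,\lambda)$ is $q$-constructible. We use induction on $|K|$ and take $W$ from Lemma 6.

We first show that every $D\subseteq K$ with $N(D)\subseteq N(K)\cup W$ has width at most $q$. Fix a layer index $i$. Let $X$ be the set of vertices of $N(D)$ with a neighbour in $D$ in one of the layers $i-r+1,\dots,i+r-1$. By Lemma 6(i), $|X|\le2rp$. A path of length at most $r$ from layer $i$ of $D$ to $V\setminus D$ first leaves $D$ at a vertex of $X$. So in this layer, the profile on $X$ determines the $D$-type.

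This applies to each component $K'$ of $K-W$. By induction, and (C3) if needed, $(K',\lambda)$ is $q$-constructible. Assemble $K$ by adding these components one at a time, followed by the vertices of $W$. Every intermediate set $D$ has $N(D)\subseteq N(K)\cup W$, so (C2) applies at each step. ∎

We will count profiles by weighted cliques. For an integer $b\ge3$, put
$$I_b(H)=\sum_Q(b-1)^{|Q|},$$
where the sum is over all cliques of $H$, including the empty one. The next proof adapts the peeling argument of Fox and Wei [7], who treated the unweighted case $b=2$.

**Lemma 8.** *If $b\ge3$ and $H$ is an $n$-vertex $K_t$-minor-free graph, then $I_b(H)\le(n+1)\,b^{\,t+O(t^{3/4})}$.*

*Proof.* For every graph $J$ and vertex $v$ of $J$,
$$I_b(J)=I_b(J-v)+(b-1)\,I_b(J[N_J(v)]).\tag{1}$$

*Step 1: every graph $J$ with clique number $\omega$ has $I_b(J)\le b^{(|J|+\omega)/2}$.*

Equality holds if $J$ is complete. Otherwise apply (1) to a vertex with a non-neighbour. Its neighbourhood has at most $|J|-2$ vertices and clique number at most $\omega-1$. By induction,
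$$I_b(J)\le b^{(|J|+\omega)/2}\bigl(b^{-1/2}+(b-1)b^{-3/2}\bigr).$$
The last factor is at most $1$, since $(2b-1)^2\le b^3$ for $b\ge3$.

*Step 2: let $\Delta=\lceil t^{1/3}\rceil$. If $J$ is $K_t$-minor-free and each vertex has fewer than $\Delta$ non-neighbours, then $I_b(J)\le b^{t+\Delta^2}$.*

Fix a maximum clique. Greedily pair up vertices outside it that are at distance at least three in the complement of $J$. The unpaired vertices lie in a ball of radius two in the complement, so there are at most $\Delta^2$ of them.

Each pair is an edge of $J$, and every other vertex is adjacent to one of its ends. The pairs and the clique vertices are thus the branch sets of a complete minor. Hence $\omega+(|J|-\omega-\Delta^2)/2<t$, and Step 1 applies.

*Step 3: the general case.*

By (F1), $H$ is $d$-degenerate for some $d=O(t\sqrt{\log t})$. Repeated use of (1) gives $I_b(H)\le1+nb\max_J I_b(J)$, where $J$ ranges over the induced subgraphs with at most $d$ vertices.

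For such a $J$, apply (1) to a vertex with at least $\Delta$ non-neighbours, and continue in both resulting graphs until Step 2 applies. Each branch of this recursion has at most $d$ steps, of which at most $d/\Delta$ pass to a neighbourhood. The positions of those steps determine the branch, so there are at most $(d+1)^{d/\Delta}$ branches. Therefore
$$I_b(J)\le\bigl(b(d+1)\bigr)^{d/\Delta}\,b^{t+\Delta^2}\le b^{\,t+O(t^{3/4})}.\qquad∎$$

The distance count that produces $b_r$ in the next proof also appears in the work of Hernando, Mora, Pelayo, Seara and Wood [10] on metric dimension.

**Lemma 9.** *If $2\le r\le t^{1/4}$ and $|X|\le2rp$, then $\pi_r(X)\le b_r^{\,t+O(t^{7/8}\log t)}$.*

*Proof.* Put $b=b_r\ge3$ and $\ell=\lceil r^{3/2}t^{1/2}\rceil$.

*Nested sets.* Define $X=X_0\subseteq X_1\subseteq\dots\subseteq X_{r+\ell}$ as follows. Given $X_i$, take a maximal family of paths of length at most $2r$ such that:

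- each path has two distinct ends in $X_i$, and no two paths have the same pair of ends;
- the interiors are disjoint from $X_i$ and from each other.

Let $X_{i+1}$ consist of $X_i$ and these interiors. The pairs of ends form a graph $H_i$ on $X_i$, which is a minor of $G$. So $|X_{i+1}|\le2rk|X_i|$. In particular,
$$|X_r|\le t^{O(r)},\qquad |X_{r+\ell}|\le t^{O(\ell)}.$$

Fix $v\notin X_{r+\ell}$. For $i<r+\ell$, let $Q_i$ be the set of vertices $y\in X_i$ reachable from $v$ by a path of length at most $r$ whose only vertex in $X_{i+1}$ is $y$. Any two vertices of $Q_i$ are joined by a path of length at most $2r$ with interior outside $X_{i+1}$. By maximality, $Q_i$ is a clique of $H_i$, and so $|Q_i|<t$. The definition also gives:

$(\dagger)$ A path of length at most $r$ from $v$ to $X_i$ that avoids $X_{i+1}\setminus X_i$ meets $Q_i$.

*One clique and a few exceptions determine the profile.* Let $Y=Q_0\cup\dots\cup Q_{r-1}$, so $Y\subseteq X_r$ and $|Y|\le rt$. A path of length at most $r$ from $v$ to $X$ has fewer than $r$ internal vertices. It therefore avoids $X_{i+1}\setminus X_i$ for some $i<r$, and meets $Y$ by $(\dagger)$.

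For each $y\in Y$, fix a shortest $v$–$y$ path $P_y$. These paths have at most $r^2t$ internal vertices in total, counted with multiplicity. So there is an index $i$ with $r\le i<r+\ell$ for which
$$E=\{y\in Y:P_y\text{ meets }X_{i+1}\setminus X_i\}$$
has size at most $r^2t/\ell$. By $(\dagger)$, every $P_y$ meets $R=Q_i\cup E$.

Let $x\in X$ have distance at most $r$ from $v$. A shortest $v$–$x$ path contains some $y\in Y$, and we may replace its initial segment by $P_y$. So some shortest $v$–$x$ path meets $R$. Hence, for all $x\in X$,
$$d_r(v,x)=\min\Bigl\{r+1,\ \min_{y\in R}\bigl(\operatorname{dist}(v,y)+\operatorname{dist}(y,x)\bigr)\Bigr\}.\tag{2}$$

*Each clique vertex has few possible distances.* Suppose $Q_i\ne\emptyset$. Let $u$ be a vertex of $Q_i$ nearest to $v$, put $a=\operatorname{dist}(v,u)$, and let
$$Q=\{y\in Q_i:\operatorname{dist}(v,y)<a+\operatorname{dist}(u,y)\}.$$
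By the triangle inequality, (2) remains true with $R=Q\cup\{u\}\cup E$. For $y\in Q$, the integer $\operatorname{dist}(v,y)$ lies in
$$[a,r]\ \cap\ [\operatorname{dist}(u,y)-a,\ \operatorname{dist}(u,y)+a-1].$$
Given $u$, $a$ and $y$, the number of possible values is thus at most
$$\min\{r+1-a,\,2a\}\le\lfloor2(r+1)/3\rfloor=b-1.$$

*Counting.* By (2), the profile of $v$ on $X$ is determined by the following data.

- The index $i$. There are $\ell$ choices.
- The set $E$ and the distances from $v$ to its vertices. There are at most $(1+r|X_r|)^{r^2t/\ell}\le t^{O(r^3t/\ell)}\le t^{O(\ell)}$ choices.
- The pair $(u,a)$, or the fact that $Q_i$ is empty. There are at most $t^{O(\ell)}$ choices.
- The clique $Q$ of $H_i$ and the distances from $v$ to its vertices. There are at most $I_b(H_i)\le t^{O(\ell)}\,b^{t+O(t^{3/4})}$ choices, by Lemma 8.

The vertices of $X_{r+\ell}$ contribute at most $t^{O(\ell)}$ further profiles. Since $\ell=O(t^{7/8})$, the lemma follows. ∎

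*Proof of Theorem 1(c) and (d).* Part (c) follows from Proposition 7 and Lemma 9. Since $b_r\le r+1$, parts (b) and (c) imply (d) when $r\le t^{1/4}$.

For larger $r$, we use the following bound of Joret and Rambaud [11] (see also [1]), valid in every $K_t$-minor-free graph:
$$\pi_r(X)\le1+\bigl((r+1)|X|\bigr)^{t-1}.\tag{3}$$
If $r>t^{1/4}$, then $2rp\le r^{O(1)}$. So (3) and Proposition 7 give $\mathsf B(t,r)\le(r+1)^{O(t)}$. ∎

## 8. Proof of Theorem 1(a)

Following Bonnet and Déprés [3], we attach a large tree to a few extra vertices in many different ways. Put $s=t-3$, $a=\lceil(r+1)/3\rceil$ and $\Lambda=\{a,\dots,r+1\}^s$. Then $|\Lambda|=b_r^{\,s}$.

**Construction.** Let $T$ be a tree whose pathwidth is sufficiently large in terms of $r$ and $t$, for example a deep complete binary tree. Call its vertices *tree vertices*. Build $G$ as follows, with all added paths internally disjoint.

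1. Replace each edge of $T$ by a path of length $r$.
2. Add *hubs* $x_1,\dots,x_s$, each with a pendant path of length $r-1$. Let $Y$ be the set of the $rs$ vertices on these paths, including the hubs.
3. For each tree vertex $u$ and each $\alpha\in\Lambda$, add a vertex $w_{u,\alpha}$. Join it to $u$ by a path of length $r$, and to each $x_i$ by a path of length $\alpha_i$.

Deleting the $t-3$ hubs leaves a forest, so $G$ is $K_t$-minor-free. In $G^r$, the tree vertices induce $T$, and $u$ is the only tree vertex adjacent to $w_{u,\alpha}$.

Distinct hubs are at distance at least $2a$. A path from $w_{u,\alpha}$ to $x_i$ other than the direct one passes through $u$ or through another hub. Since $3a\ge r+1$, it has length at least $r+1$ in both cases. Hence $\operatorname{dist}(w_{u,\alpha},x_i)=\alpha_i$.

It follows that in $G^r$, the vertex $w_{u,\alpha}$ has exactly $r+1-\alpha_i$ neighbours on the $i$-th pendant path. So its neighbourhood in $Y$ determines $\alpha$.

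**Few parts contain two tree vertices.** Suppose that $G^r$ has a reduction sequence with all red degrees at most $d=|\Lambda|-2$. Fix a partition in the sequence, and call a part *big* if it contains at least two tree vertices.

Let $P$ be a big part containing the tree vertices $u\ne u'$. Each $w_{u,\alpha}$ is adjacent to $u$ but not to $u'$, so it lies in $P$ or in a red neighbour of $P$. As $|\Lambda|>d+1$, two of these vertices lie in the same part $P'$. Some $y\in Y$ is adjacent to exactly one of the two, so $y$ lies in $P'$ or in a red neighbour of $P'$.

Every big part is therefore within red distance two of a part meeting $Y$. So there are at most $c=rs(d+1)^2$ big parts.

**This bounds the pathwidth of $T$.** Let $U$ be the set of tree vertices in big parts. Fix a big part $P$, and consider a tree vertex $u\notin U$ with a $T$-neighbour in $P$. There are two possibilities.

- The part containing $u$ is a red neighbour of $P$. This holds for at most $d$ vertices $u$, since tree vertices outside $U$ lie in distinct parts.
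- The vertex $u$ is adjacent to all tree vertices of $P$. This holds for at most one $u$, since $T$ has no $4$-cycle.

Hence $|N_T(U)|\le c(d+1)$.

Along the reduction sequence, these sets form a chain $\emptyset=U_0\subseteq U_1\subseteq\cdots$ ending in $V(T)$, and each step adds at most two vertices. The sets $(U_i\setminus U_{i-1})\cup N_T(U_i)$ form a path-decomposition of $T$ of width at most $c(d+1)+1$. This bound depends only on $r$ and $t$, which contradicts the choice of $T$.

Therefore $\operatorname{tww}(G^r)\ge b_r^{\,t-3}-1$. ∎

Since $\mathsf T\le2\mathsf B$ and $b_r^2\ge r+1$, the final sentence of Theorem 1 follows from (a)–(d).

## 9. Remaining questions

The polynomial factor in Theorem 1(b) inherits a large degree from (F2). We do not know whether $\mathsf B(t,1)=O(2^t)$.

For fixed $t$ and $r\to\infty$, Theorem 1(a), Proposition 7 and (3) place $\mathsf B(t,r)$ between $\Omega_t(r^{t-3})$ and $O_t(r^{2t-1})$, where the constants now depend on $t$. The exact degree remains open.
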